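\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}

\begin{document}
\title{The Dunfield--Gong Knot is Ribbon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the knot $18_{\text{nh}00000601}$, recently shown to be slice and proposed as a counterexample to the Slice-Ribbon Conjecture, is ribbon. We then show that every knot sharing a $0$-surgery with a one-band ribbon knot is ribbon, provided genus one knots have the stable form of Property 2R. Finally, we prove Property 2R, with no stabilization, for the pretzel knots $P(-3,3,2n+1)$. These appear to be the first nontrivial slice knots known to have this property.
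\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
This paper concerns two open problems, the \textit{Slice-Ribbon Conjecture} and the \textit{Generalized Property R Conjecture}. We recall both, and explain how progress on the second removes candidate counterexamples to the first.

A knot in $S^3$ is \textit{slice} if it bounds a smooth disk in $B^4$. It is \textit{ribbon} if the disk can be chosen so that the radial function has no local maxima on it. Fox \cite{Fox} asked whether the two notions agree. Candidate counterexamples are scarce, since nearly every method of producing a slice disk visibly produces a ribbon one.

An $n$-component link is an \textit{R-link} if its $0$-surgery is $\#^n(S^1\times S^2)$. Gabai \cite{Gab3} proved that the unknot is the only R-link with one component. The Generalized Property R Conjecture predicts that handleslides convert every R-link into an unlink. Following Gompf, Scharlemann and Thompson \cite{GST}, a knot has \textit{Property 2R} if this holds for all two-component R-links containing it. They proved that the unknot has Property 2R, and gave evidence that the square knot does not. Every R-link is slice in a homotopy $4$-ball, so a knot which is slice in no homotopy ball has Property 2R vacuously. Meier and Zupan \cite{MeZ} showed that two-component R-links containing $T_{p,q}\#T_{-p,q}$ give the standard $4$-sphere, but this conclusion is weaker than Property 2R. The exotic $4$-spheres recently announced in \cite{OAI} are stated to need both $1$-handles and $3$-handles (see \cite{Ver}), so they would not come from R-links.

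The two conjectures meet in a construction of Manolescu and Piccirillo \cite{MP}. If $K'$ has the same $0$-surgery as a ribbon knot $K$, then gluing the trace of $K'$ to a ribbon disk exterior for $K$ gives a homotopy $4$-sphere, and $K'$ is a component of an R-link describing it. When the ribbon disk has a single band, we call the result a \textit{one-band Manolescu--Piccirillo sphere}.

In their census of prime knots with at most $19$ crossings, Dunfield and Gong \cite{DG} found such a pair. One knot, $K_B$, has a one-band ribbon disk. For the other, $K_G=18_{\text{nh}00000601}$, an extensive computer search found no ribbon disk. Oliveira-Smith \cite{OS} then standardized the associated sphere $X_{DG}$, obtaining a fibered slice disk $D_{K_G}\subset B^4$. He proposed $K_G$ as a potential counterexample to the Slice-Ribbon Conjecture (see also \cite{KS}), and asked whether $D_{K_G}$, or at least $K_G$, is ribbon. We answer both questions.

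\begin{theorem}\label{thm:main}
The disk $D_{K_G}$ is ribbon. In particular, $K_G$ bounds a fibered ribbon disk in $B^4$ and is not a counterexample to the Slice-Ribbon Conjecture.
\end{theorem}

The proof is short. It combines the Kirby diagram found in \cite{OS} with the following criterion, which rests on the known principle that handleslides preserve ribbonness \cite{GST,AT,BZ}. A one-band sphere has a Kirby diagram with two dotted circles and two $2$-handles. We write $R$ for the attaching circle that comes from the trace of $K'$.

\begin{theorem}\label{thm:criterion}
Suppose that, after an isotopy of the attaching link, $R$ runs over one of the two $1$-handles at most once. Then the sphere is diffeomorphic to $S^4$, and the resulting slice disk for $K'$ is ribbon.
\end{theorem}

Under this hypothesis, the second component of the associated R-link turns out to be unknotted. We show that in general it can be replaced by a knot of genus at most one. Say that a knot has \textit{stable Property 2R} if each two-component R-link containing it can be slid to an unlink after adding split unknots.

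\begin{theorem}\label{thm:genusone}
The R-link of any one-band Manolescu--Piccirillo sphere is stably equivalent to an R-link $K'\cup J$ in which $J$ has genus at most one.
\end{theorem}

\begin{corollary}\label{cor:genusone}
If all genus one knots have stable Property 2R, then all one-band Manolescu--Piccirillo spheres are standard, and every knot sharing a $0$-surgery with a one-band ribbon knot is ribbon.
\end{corollary}

This makes genus one the next case to understand. We settle it for an infinite family of ribbon knots which includes the stevedore knot $6_1$ and the knot $9_{46}$.

\begin{theorem}\label{thm:pretzel}
For every $n\in\Z$, the pretzel knot $P(-3,3,2n+1)$ has Property 2R.
\end{theorem}

To our knowledge, Property 2R was not previously known for any nontrivial slice knot. One step of the proof works in every genus and gives a general test for the stable property. Write $\hat F\subset S^3_0(K)$ for the closed surface obtained by capping off a Seifert surface $F$.

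\begin{theorem}\label{thm:derivative}
Let $F$ be a minimal genus Seifert surface for a nontrivial knot $K$. Suppose that every closed, connected, nonseparating surface of genus $g(K)$ in $S^3_0(K)$ is isotopic to $\hat F$. If $K\cup J$ is a two-component R-link, then, after sliding $J$ over $K$, there is a derivative $L\subset F$ such that $L\cup J$ is an R-link stably equivalent to $K\cup J$.

In particular, if $g(K)=1$ and each derivative on $F$ is either unknotted or not topologically slice, then $K$ has stable Property 2R.
\end{theorem}

The hypothesis on $\hat F$ holds when $K$ is fibered, a case in which Meier and Zupan \cite{MeZ} proved a sharper statement. It also holds when $g(K)=1$ and the complement of $\hat F$ is hyperbolic.

We do not resolve either of the two conjectures, nor the whole genus one case. Theorem \ref{thm:main} uses the diagrammatic computation of \cite{OS}, which we quote as Proposition \ref{prop:OS}. The other results are independent of it.

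\subsection{Organization}
In Section \ref{sec:ribbon} we fix conventions, review how R-links produce slice disks, and prove Theorems \ref{thm:main}, \ref{thm:criterion} and \ref{thm:genusone}. In Section \ref{sec:2R} we recall what we need about surgery and the Thurston norm, and prove Theorems \ref{thm:derivative} and \ref{thm:pretzel}.

\section{$K_G$ bounds a ribbon disk}\label{sec:ribbon}
We set up notation in \ref{subsec:conv} and prove three lemmas on R-links in \ref{subsec:Rlinks}. In \ref{subsec:MP} we apply them to one-band Manolescu--Piccirillo spheres.

\subsection{Conventions and notation}\label{subsec:conv}
Manifolds are smooth and oriented, and $\eta(\cdot)$ denotes an open regular neighborhood. We write $S^3_0(L)$ for $0$-surgery on a link $L$, $X_0(K)$ for the $0$-trace of a knot $K$, and $E_D$ for the exterior of a disk $D$. Put
$$V_n=\natural^n(S^1\times B^3),\qquad N_n=\partial V_n=\#^n(S^1\times S^2).$$
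The \textit{bands} of a ribbon disk are the saddles of the radial function. None of the properties we consider changes under mirroring, so we do not distinguish a link from its mirror image.

An R-link $L$ has zero linking matrix, because $H_1(N_n)=\Z^n$. Its \textit{dual} $L^*\subset N_n$ consists of the cores of the surgery solid tori, framed by the meridians of $L$. The links $L$ and $L^*$ have the same exterior, and a meridian of $L_i^*$ is a $0$-framed longitude of $L_i$. Two R-links are \textit{stably equivalent} if they become handleslide equivalent after adding split $0$-framed unlinks.

We use two results throughout.

\begin{theorem}[Corollary 8.3 of \cite{Gab3}]\label{thm:propR}
If $K$ is a nontrivial knot, then $S^3_0(K)$ is irreducible, and every closed, connected, nonseparating surface in it has genus at least $g(K)$.
\end{theorem}

\begin{theorem}[Proposition 3.2 of \cite{GST}]\label{thm:unknot}
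The unknot has Property 2R.
\end{theorem}

\subsection{R-links and ribbon disks}\label{subsec:Rlinks}
Given an R-link $L$, attach $0$-framed $2$-handles to $S^3\times I$ along $L\times\{1\}$ and cap off with $V_n$. This gives a homotopy $4$-ball $B_L$. The cores of the handles, extended by $L\times I$, form a system of disks $D_L$ with boundary $L$ and exterior $V_n$.

Every diffeomorphism of $N_n$ extends over $V_n$ \cite{LP}. Hence $(B_L,D_L)$ is, up to diffeomorphism rel boundary, the only pair consisting of a homotopy ball and a disk system for $L$ with exterior $V_n$. In particular, suppose a homotopy ball with boundary $S^3$ is built from $V_n$ by attaching $n$ $2$-handles. Then the belt circles form an R-link $L$, the attaching link is $L^*$, and the cocores are $D_L$.

The first two lemmas are standard. For the second, compare \cite{GST}, \cite{AT} and Remark 3.3 of \cite{BZ}. We include a proof because we need it for disks and not only for knots.

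\begin{lemma}\label{lem:isotopy}
Let $L\cup C\subset S^3$ be a framed link. Any isotopy of $C$ in the manifold obtained by surgery on $L$, ending in the exterior of $L$, is realized by isotopies and slides of $C$ over $L$. In particular, suppose $C$ bounds disjoint disks in that manifold which induce its framing. Then $L\cup C$ is handleslide equivalent to the split union of $L$ and a $0$-framed unlink.
\end{lemma}

\begin{proof}
A generic isotopy crosses the cores of the surgery solid tori finitely many times, and each crossing is a handleslide. For the last statement, shrink $C$ along its disks.
\end{proof}

\begin{lemma}\label{lem:ribbon}
If an R-link $L$ is stably equivalent to an unlink, then $B_L\cong B^4$ and $D_L$ is a system of ribbon disks. If $L$ is obtained from a two-component unlink by sliding the first component $k$ times over the second, then the first disk can be taken to have $k$ bands.
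\end{lemma}

\begin{proof}
Call an R-link \textit{good} if it bounds ribbon disks in $B^4$ with exterior $V_n$. Unlinks are good. Let $L$ be good, with disks $D_1,\dots,D_n$, and let $L'$ be obtained by sliding $L_1$ over $L_2$ along a band $b$.

Take a pushoff $D_2^+$ of $D_2$, so close to it that the radial function has critical points of the same indices on both. The boundary of $D_2^+$ is the $0$-framed longitude of $L_2$. Add a collar to $B^4$, and in the collar join $D_1$ to $D_2^+$ by the saddle determined by $b$. Extend the other disks by products. This gives disjoint disks for $L'$ with no local maxima.

The new disk is the core of the slid handle in the usual description of a handleslide (see Section 5.1 of \cite{GS}). Therefore the exterior of the new system is still $V_n$, and $L'$ is good. By the uniqueness of $(B_L,D_L)$, the lemma holds for links that are handleslide equivalent to an unlink. If $D_2$ is the standard disk, each slide adds one minimum and one band to $D_1$, which gives the count.

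Finally, adding a split unlink to $L$ adds small trivial disks to $D_L$ and does not change $B_L$. Deleting these disks from a ribbon system leaves a ribbon system.
\end{proof}

\begin{remark}
The conclusion does not depend on how $B_L$ is identified with $B^4$ rel boundary. A diffeomorphism of $B^4$ fixing the boundary is isotopic to one supported in a small ball that misses the disks.
\end{remark}

\begin{lemma}\label{lem:sphere}
Let $L=L_1\cup L'$ be an R-link. Suppose a $2$-sphere $S\subset N_n$ meets $L_1^*$ transversely in one point and the rest of $L^*$ transversely in $k$ points. Then $k$ slides of $L_1$ over components of $L'$ turn $L_1$ into an unknot split from $L'$. Consequently $L'$ is an R-link stably equivalent to $L$.
\end{lemma}

\begin{proof}
The part of $S$ in the exterior of $L^*$ is a planar surface $P$ in the exterior of $L$. Its boundary consists of one $0$-framed longitude $\ell$ of $L_1$ and $k$ $0$-framed longitudes of components of $L'$. Replace $L_1$ by $\ell$, and choose $k$ disjoint arcs in $P$ joining $\ell$ to the other boundary circles. Banding along neighborhoods of these arcs in $P$ performs $k$ handleslides. The resulting knot bounds what is left of $P$, which is a disk disjoint from $L'$. So
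$$N_n\cong(S^1\times S^2)\,\#\,S^3_0(L'),$$
and $L'$ is an R-link by uniqueness of prime decompositions.
\end{proof}

\subsection{One-band Manolescu--Piccirillo spheres}\label{subsec:MP}
Let $D$ be a one-band ribbon disk for $K$, and let $\psi$ identify $S^3_0(K')$ with $\partial E_D=S^3_0(K)$. The associated sphere is
$$X_\psi=E_D\cup_\psi\overline{X_0(K')},$$
where the bar means that the trace is turned upside down.

Cutting the band turns $K$ into a two-component unlink, and dotting this unlink gives $V_2$. The exterior $E_D$ is obtained from $V_2$ by attaching one $2$-handle along a curve $\beta$. This curve is a band sum of meridians $c_1,c_2$ of the two dotted circles (see Section 6.2 of \cite{GS}). The trace contributes a $4$-handle and a second $2$-handle, attached along the image $R$ of the meridian of $K'$. The band of $\beta$ lies in a small neighborhood of the place where the ribbon was cut, so by general position we may assume that $R$ misses it.

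The belt circles of $R$ and $\beta$ form an R-link $K'\cup U$, with
$$(K')^*=R,\qquad U^*=\beta.$$
Removing the $4$-handle from $X_\psi$ leaves $B_{K'\cup U}$. The slice disk for $K'$ given by the construction is the cocore of $R$.

\begin{namedtheorem}[Theorem \ref{thm:criterion}]
If $R$ runs over one of the two $1$-handles at most once, then $X_\psi\cong S^4$ and the cocore of $R$ is a ribbon disk for $K'$.
\end{namedtheorem}

\begin{proof}
Let $S\subset N_2$ be the belt sphere of that $1$-handle.

Suppose $R$ meets $S$ once, and let $k=|S\cap\beta|$. By Lemma \ref{lem:sphere}, $k$ slides over $U$ turn $K'$ into an unknot split from $U$, and $U$ is an R-link. Theorem \ref{thm:propR} shows that $U$ is unknotted. So the slides turn $K'\cup U$ into the unlink.

Suppose instead that $R$ misses $S$. Surgery on $R$ turns $N_2$ into $S^3_0(U)$, in which $S$ is still nonseparating. Again $U$ is unknotted, and $K'\cup U$ can be slid to the unlink by Theorem \ref{thm:unknot}.

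In both cases Lemma \ref{lem:ribbon} applies.
\end{proof}

The sphere $X_{DG}$ is the case $K=K_B$, $K'=K_G$. We need the following from \cite{OS}.

\begin{proposition}[Oliveira-Smith]\label{prop:OS}
In the above Kirby diagram of $X_{DG}$, after one slide under a $1$-handle, $R$ forms a canceling Hopf pair with one of the dotted circles. The cocore of $R$ is the disk $D_{K_G}$, and this disk is fibered.
\end{proposition}

The diagram is Lemma 2.1 of \cite{OS}, and the slide is the first step in the proof of Theorem 1.1 there (Figure 6). The statements about $D_{K_G}$ are Theorem 1.2 of \cite{OS} and its proof.

\begin{namedtheorem}[Theorem \ref{thm:main}]
The disk $D_{K_G}$ is a fibered ribbon disk for $K_G$.
\end{namedtheorem}

\begin{proof}
A slide under a $1$-handle is an isotopy of the attaching link in $N_2$. After it, $R$ meets the belt sphere of one $1$-handle exactly once, by Proposition \ref{prop:OS}. Now apply Theorem \ref{thm:criterion}.
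\end{proof}

\begin{remark}
The proof shows more. The second component $U$ of the R-link drawn in Section 3.2 of \cite{OS} is an unknot. Moreover, $D_{K_G}$ has a ribbon presentation with $k$ bands, where $k$ is the number of times $\beta$ runs over the $1$-handle canceled by $R$. We have not tried to minimize $k$.
\end{remark}

We now drop the hypothesis on $R$.

\begin{namedtheorem}[Theorem \ref{thm:genusone}]
The link $K'\cup U$ is stably equivalent to an R-link $K'\cup J$ with $g(J)\le1$.
\end{namedtheorem}

\begin{proof}
Let $b$ be the band joining $c_1$ to $c_2$ in $\beta$. Let $S_1$ be the belt sphere of the first $1$-handle, so that $c_1$ meets $S_1$ once and $c_2$ misses it. We may assume that the ends of $b$ are disjoint from $S_1$.

Attach a third $1$-handle with its feet at the two ends of $b$, and call its belt sphere $S_3$. In $N_3$, consider the following three framed knots:
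\begin{itemize}
\item the original curve $R$;
\item a band sum $\beta'$ of $c_1$ and $c_2$ whose band runs once over the new $1$-handle and otherwise stays near its feet;
\item a curve $\tau$ which runs once over the new $1$-handle and returns along the core of $b$.
\end{itemize}
The curve $\tau$ cancels the new $1$-handle. The cancellation does not affect $R$, and it replaces the band of $\beta'$ by one parallel to the core of $b$. We choose the twisting of that band and the framing of $\beta'$ so that the result is the framed knot $\beta$. Then surgery on $\tau$ takes $(N_3,R\cup\beta')$ to $(N_2,R\cup\beta)$. It follows that $R\cup\beta'\cup\tau$ is the dual of an R-link $K'\cup U\cup J$, whose first two components are the original link.

The sphere $S_3$ meets $\tau$ once, so Lemma \ref{lem:sphere} shows that $K'\cup U\cup J$ is stably equivalent to $K'\cup U$. The sphere $S_1$ meets $\beta'$ once, so the same lemma shows that it is also stably equivalent to the R-link $K'\cup J$.

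Finally, $S_3$ misses $R$ and meets $\beta'$ in two points of opposite sign. It therefore gives a pair of pants in $S^3$ bounded by a longitude of $J$ and two oppositely oriented longitudes of $U$. Joining the last two by an annulus in $\partial\eta(U)$ gives a genus one Seifert surface for $J$.
\end{proof}

Corollary \ref{cor:genusone} follows from this theorem, Theorem \ref{thm:unknot} and Lemma \ref{lem:ribbon}.

\section{The pretzel knots $P(-3,3,2n+1)$ have Property 2R}\label{sec:2R}
Let $K\cup J$ be a two-component R-link. By Lemma \ref{lem:isotopy}, we are free to isotope $J$ in $S^3_0(K)$. In \ref{subsec:surfaces} we move $J$ off a closed surface and prove Theorem \ref{thm:derivative}. In \ref{subsec:pretzel} we repeat the argument with a second surface, inside the complement of the first, and this determines $J$.

\subsection{Minimal genus surfaces and derivatives}\label{subsec:surfaces}
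For a surface $S$, let $\chi_-(S)$ be the sum of $-\chi$ over its components of negative Euler characteristic. A properly embedded surface is \textit{norm-minimizing} if it is incompressible and minimizes $\chi_-$ in its relative homology class \cite{Thu}. We recall two theorems about Dehn surgery.

\begin{theorem}[Corollary 2.4 of \cite{Gab2}]\label{thm:gabai}
Let $Z$ be a Haken $3$-manifold whose boundary is a nonempty union of tori. Let $S$ be a norm-minimizing surface disjoint from a component $T$ of $\partial Z$. Then $S$ remains norm-minimizing after Dehn filling $T$, for all but at most one slope.
\end{theorem}

\begin{theorem}[Scharlemann--Thompson \cite{ST}]\label{thm:ST}
Let $P$ be a compact orientable surface and $J$ a knot in $P\times I$. If $P\times\{0\}$ compresses after a nontrivial surgery on $J$, then $J$ is parallel to an essential simple closed curve in $P\times\{0\}$.
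\end{theorem}

When $K$ is fibered, the next argument is used in \cite{GST}.

\begin{proposition}\label{prop:disjoint}
Let $K\cup J$ be a two-component R-link, where $K$ has genus $g\geq1$. Then $J$ does not lie in a ball in $Y=S^3_0(K)$, and $J$ is disjoint from some closed, connected, nonseparating surface of genus $g$ in $Y$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:propR}, $Y$ is irreducible. If $J$ lay in a ball, then $Y$ would be a connected summand of $N_2$, which is impossible. So $Z=Y\setminus\eta(J)$ is irreducible.

Since $\mathrm{lk}(K,J)=0$, a generator of $H_2(Y)$ is represented by a closed surface in $Z$. Choose such a surface $S$ that is norm-minimizing in $Z$. We claim that $\chi_-(S)\le 2g-2$. This is clear if $\chi_-(S)=0$. Otherwise $S$ is not norm-minimizing in $N_2$, where every class is represented by spheres. Both $N_2$ and $Y$ are Dehn fillings of $Z$, so $S$ is norm-minimizing in $Y$ by Theorem \ref{thm:gabai}. The claim follows by comparison with a capped-off Seifert surface.

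Some component of $S$ is nonseparating in $Y$. Its genus is at most $g$ by the claim, and at least $g$ by Theorem \ref{thm:propR}.
\end{proof}

\begin{definition}
Let $F$ be a genus $g$ Seifert surface for $K$. A \textit{derivative} on $F$ is a $g$-component link $L\subset F$ such that $F\setminus L$ is connected and the Seifert form vanishes on the span of the components of $L$.
\end{definition}

The following is a variant of Proposition 3.2 of \cite{MiZ}. The point for us is that the genus of the surface does not increase.

\begin{proposition}\label{prop:exchange}
Let $K\cup J$ be a two-component R-link, and let $F$ be a Seifert surface for $K$ of genus $g\ge1$ which is disjoint from $J$. Then there is a derivative $L\subset F$ such that $L\cup J$ is an R-link stably equivalent to $K\cup J$. If $g=1$, then $L$ can be taken to bound a compressing disk for $\hat F$ in $S^3_0(K\cup J)$.
\end{proposition}

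\begin{proof}
The surface $\hat F$ lies in $N_2=S^3_0(K\cup J)$. Since $\pi_1(N_2)$ is free, the loop theorem shows that any closed surface in $N_2$ with a component of positive genus is compressible. Compress $\hat F$ repeatedly until only spheres remain. At each stage, choose the boundary of the compressing disk to miss the cap $\hat F\setminus F$ and the disks added by earlier compressions.

The compressions are then along disjoint curves in $F$ which cut $F$ into planar pieces. Parallel copies of these curves bound disjoint disks on the final spheres, and these disks induce the surface framing. Choose $g$ of the curves whose complement in $F$ is connected, and call their union $L$.

Give $L$ the surface framing. By Lemma \ref{lem:isotopy}, $K\cup J\cup L$ is handleslide equivalent to the split union of $K\cup J$ and a $0$-framed unlink. Its linking matrix therefore vanishes. So $L$ is a derivative, and $K\cup J\cup L$ is an R-link.

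In $S^3_0(L\cup J)$, the planar surface $F\setminus\eta(L)$ caps off to a disk bounded by $K$. By Lemma \ref{lem:isotopy} again, $K\cup J\cup L$ is handleslide equivalent to the split union of $L\cup J$ and a $0$-framed unknot. Hence $L\cup J$ is an R-link stably equivalent to $K\cup J$. When $g=1$ there is only one compression, which gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:derivative}]
By Proposition \ref{prop:disjoint} and the hypothesis, $J$ can be isotoped off $\hat F$ in $S^3_0(K)$. By Lemma \ref{lem:isotopy}, slides over $K$ make $J$ disjoint from $F$. Now apply Proposition \ref{prop:exchange}.

The link $L\cup J$ is slice in the homotopy ball $B_{L\cup J}$, so it is topologically slice by \cite{Fr}. Under the additional assumptions in genus one, $L$ must therefore be the unknot. Then $L\cup J$ can be slid to the unlink by Theorem \ref{thm:unknot}.
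\end{proof}

\subsection{Proof of Property 2R}\label{subsec:pretzel}
Let $F$ be a genus one Seifert surface for a knot $K$, and put
$$M_F=S^3_0(K)\setminus\eta(\hat F).$$
Its boundary consists of two tori $T_\pm$. A curve $s\subset F$ has pushoffs $s^\pm\subset T_\pm$.

\begin{lemma}\label{lem:filling}
If $s$ is a derivative on $F$, then filling $M_F$ along $s^+$ and $s^-$ gives $S^3_0(s)$, by an identification which is the identity outside a neighborhood of $F$.
\end{lemma}

\begin{proof}
Perform the surgery on $s\times\{0\}$ inside $F\times[-1,1]$. It adds a $2$-handle along $s\times\{0\}$ to each of $F\times[-1,0]$ and $F\times[0,1]$, turning them into solid tori with meridians $s^-$ and $s^+$. These solid tori are glued along the disk obtained by compressing $F$, whose boundary is $K$. If we remove their cores, what remains of the surgered $F\times[-1,1]$ is a collar of its boundary together with a $2$-handle attached along $K\times\{0\}$. The union of this with $S^3\setminus(F\times(-1,1))$ is $M_F$.
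\end{proof}

We use only one fact about the pretzel knots, which is contained in the work of Baldwin and Sivek on nearly fibered knots.

\begin{proposition}[\cite{BS1,BS2}]\label{prop:BS}
If $K=P(-3,3,2n+1)$ and $F$ is its genus one Seifert surface, then $M_F$ is the exterior of the $(2,4)$ torus link. In particular, $M_F$ is Seifert fibered over an annulus with one cone point, of order two.
\end{proposition}

On the standard Seifert surface, the curve through the first two twist regions is an unknotted derivative, and it forms an R-link with $K$. So the theorem below is not vacuous. It says that, up to sliding over $K$, unknotted derivatives are the only possibilities for the second component.

\begin{namedtheorem}[Theorem \ref{thm:pretzel}]
Let $K=P(-3,3,2n+1)$, and let $K\cup J$ be a two-component R-link. Then slides over $K$ turn $J$ into an unknotted derivative on $F$, and $K\cup J$ is handleslide equivalent to the unlink.
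\end{namedtheorem}

\begin{proof}
Write $Y=S^3_0(K)$ and $M=M_F$.

\medskip\noindent\textit{Step 1: we may assume $J\subset M$.}
The Seifert fibers of $M$ on the two sides of $\hat F$ are not parallel. Otherwise $Y$ would be Seifert fibered over an orbifold whose underlying surface is a torus or a Klein bottle. Then $H_1(Y)=\Z$ would surject onto $\Z^2$ or $\Z\oplus\Z/2$.

Thus $\hat F$ is the only torus in the JSJ decomposition of $Y$, and every incompressible torus in $Y$ can be isotoped into $M$. There it is vertical, and so parallel to the boundary (see \cite{Hat} for these facts). A nonseparating torus in the irreducible manifold $Y$ is incompressible, so it is isotopic to $\hat F$.

By Proposition \ref{prop:disjoint} and Lemma \ref{lem:isotopy}, we can slide $J$ over $K$ until it misses $F$. Let
$$M'=N_2\setminus\eta(\hat F)$$
be the result of the surgery on $J\subset M$. Proposition \ref{prop:exchange} gives a derivative $s\subset F$ such that $s\cup J$ is an R-link and one of $s^\pm$ bounds a disk in $M'$.

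\medskip\noindent\textit{Step 2: $s$ is unknotted, and $M$ fibers over the circle with fiber a pair of pants of boundary slopes $s^\pm$.}
Let $a_\pm$ be the geometric intersection number of $s^\pm$ with the Seifert fiber on $T_\pm$. If one of these numbers were zero, the filling in Lemma \ref{lem:filling} would have an $\mathbb{RP}^3$ summand. This is impossible, as $H_1(S^3_0(s))=\Z$. So the Seifert fibration extends over $S^3_0(s)$, with base orbifold $S^2(2,a_+,a_-)$, where we allow $a_\pm=1$.

Since $b_1(S^3_0(s))=1$, the Euler number is zero. Hence $S^3_0(s)$ fibers over the circle with a connected horizontal fiber $\Sigma$ and monodromy of finite order $d$, and the base orbifold is $\Sigma/(\Z/d)$. The Alexander polynomial $\Delta_s$ is the characteristic polynomial of the monodromy on $H_1(\Sigma)$.

Let $\zeta$ be a $d$th root of unity. If $\zeta=1$, its eigenspace in $H_1(\Sigma;\mathbb{C})$ is $H_1(S^2;\mathbb{C})=0$. Otherwise the eigenspace is the first homology of a nontrivial rank one local system on a sphere with at most three punctures, so it has dimension at most one. Thus all roots of $\Delta_s$ are simple and lie on the unit circle.

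On the other hand, $s$ is slice in the homotopy ball $B_{s\cup J}$. By \cite{FM}, $\Delta_s\doteq f(t)f(t^{-1})$, so each root on the unit circle has even multiplicity. It follows that $\Delta_s=1$ and $\Sigma=S^2$. Therefore $S^3_0(s)=S^1\times S^2$, and $s$ is unknotted by Theorem \ref{thm:propR}.

The quotient of $S^2$ by a nontrivial finite cyclic group of rotations has exactly two cone points, both of order $d$. So $d=2$ and $\{a_+,a_-\}=\{1,2\}$. The sphere $\Sigma$ meets the two filling solid tori in $d/a_+$ and $d/a_-$ meridian disks, which is three disks in total. So $P=\Sigma\cap M$ is a pair of pants, and it is the fiber of a fibration of $M$ over the circle.

\medskip\noindent\textit{Step 3: $J$ is disjoint from a surface isotopic to $P$.}
Since $\mathrm{lk}(s,J)=0$, the knot $J$ is null-homologous in $S^3_0(s)$, and so $J\cdot P=0$. Tubing $P$ along $J$ gives a surface in $Z=M\setminus\eta(J)$ which misses $\partial\eta(J)$. The manifold $Z$ is irreducible, because $M$ is irreducible and $J$ does not lie in a ball.

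Let $S\subset Z$ be a norm-minimizing surface in the class of the tubed surface, with coherently oriented boundary on each torus. Then $S$ misses $\partial\eta(J)$, and it has three boundary curves, of slopes $s^\pm$. We discard any closed components of $S$. This does not change its class, because $H_2(Z)$ is generated by the boundary tori.

Each inclusion $T_\pm\subset M$ is a rational homology equivalence. So the boundary of each component of $S$ is proportional in $H_1(\partial M)$ to $\partial P$. Since $\partial P$ has one curve on one torus and two on the other, $S$ is connected. In particular $\chi(S)<0$.

One of the boundary curves of $S$ is null-homotopic in $M'$, by Step 1. By the loop theorem, $S$ is compressible in $M'$, and compressing it lowers $\chi_-$. Thus $M'$ is the exceptional filling of $Z$ in Theorem \ref{thm:gabai}, and $S$ is norm-minimizing in $M$. An incompressible surface homologous to a fiber is isotopic to it \cite{Thu}, so $S$ is isotopic to $P$.

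\medskip\noindent\textit{Step 4: conclusion.}
Cutting $M$ along $S$ gives $P\times I$, which contains $J$. Since $S$ compresses in $M'$, one end of $P\times I$ compresses after the surgery on $J$. By Theorem \ref{thm:ST}, $J$ is parallel to an essential simple closed curve in $P$. Every such curve in a pair of pants is parallel to a boundary component. Hence $J$ is isotopic in $M$ to $s^+$ or $s^-$, and so it is isotopic in $Y$ to $s$.

By Lemma \ref{lem:isotopy}, slides over $K$ turn $K\cup J$ into $K\cup s$. The knot $s$ is unknotted by Step 2. Finally, $K$ bounds a disk in $S^3_0(s)$, obtained by compressing $F$. So slides over $s$ turn $K\cup s$ into the unlink.
\end{proof}

Together with Lemma \ref{lem:ribbon}, this gives the following.

\begin{corollary}
Let $X$ be a homotopy $4$-sphere built with no $1$-handles and two $2$-handles, one of which is attached along $P(-3,3,2n+1)$. Then $X\cong S^4$, and the other $2$-handle is attached along a ribbon knot.
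\end{corollary}

We close with two questions. The first asks how far the ribbon disk of Theorem \ref{thm:main} lies beyond the search in \cite{DG}.

\begin{question}
What is the least number of bands in a ribbon disk for $K_G$?
\end{question}

By Corollary \ref{cor:genusone}, a positive answer to the second would show that one-band Manolescu--Piccirillo spheres yield neither exotic $4$-spheres nor counterexamples to the Slice-Ribbon Conjecture.

\begin{question}
Does every genus one knot have stable Property 2R?
\end{question}

\end{document}
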